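\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,stmaryrd,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\providecommand\llb{\llbracket}
\providecommand\rrb{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1.}}

\begin{document}
\title{A problem by Lau on power semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
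Let $G$ be an abelian group. Under set addition, the non-empty subsets of $G$ form a commutative semigroup $\mathcal P(G)$. In 1979, Lau asked whether every finite commutative semigroup embeds into $\mathcal P(G)$ for some finite $G$.

We prove that it does. We also prove that every periodic commutative semigroup embeds into $\mathcal P(G)$ for some periodic $G$, which answers a question of Bershadsky and Kublanovsky. As an application, we characterize the finitely generated monoids that embed into the reduced finitary power monoid of a numerical monoid.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a semigroup (see \cite{Gri01} for any terminology left unexplained). The rule
$$
XY := \{xy \colon x \in X,\ y \in Y\}
$$
turns the family of non-empty subsets of $S$ into a semigroup $\mathcal P(S)$, the \evid{large power semigroup} of $S$. If $S$ is an additively written monoid, then the product becomes the sumset $X+Y$, and the finite subsets of $S$ that contain $0$ make up a submonoid $\mathcal P_{\fin,0}(S)$, the \evid{reduced finitary power monoid} of $S$.

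Much of the literature on these objects, from Tamura and Shafer \cite{TS67} onwards, asks how much they remember about $S$. For instance, Tringali and Yan \cite{TY25} confirmed a conjecture of Bienvenu and Geroldinger \cite{BG25} by showing that $\mathcal P_{\fin,0}(S)$ determines $S$ among \evid{numerical monoids} (cofinite submonoids of $(\mathbb N,+)$) and, up to isomorphism, among \evid{Puiseux monoids} (submonoids of $(\mathbb Q_{\ge 0},+)$). Rago \cite{Rago} has since treated all cancellative commutative monoids, while Li, Tringali, and Wang \cite{LTW} have found non-isomorphic finite semigroups with isomorphic power semigroups.

A second question, of about the same age, is which semigroups can be found \emph{inside} a power semigroup. For abelian groups, this amounts to asking what laws are obeyed by the addition of sets. Trnkov\'a \cite{Trn75} proved that every commutative semigroup embeds into $\mathcal P(G)$ for some abelian group $G$, but her construction produces infinite groups. Lau \cite{Lau79} then asked whether every \emph{finite} commutative semigroup embeds into $\mathcal P(G)$ for a \emph{finite} abelian group $G$, and reduced the problem to nilsemigroups. In the same vein, Bershadsky and Kublanovsky ask in \cite[Problem 5.3]{Lyapin} whether every periodic commutative semigroup embeds into $\mathcal P(G)$ for a periodic abelian group $G$. That collection, which dates from 2026, records a positive answer only for regular commutative semigroups and for some finite non-regular ones.

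\begin{remark}\label{rem:quotients}
A homomorphism $G \to G'$ of abelian groups preserves every equality between sumsets. One may therefore try to solve Lau's problem by mapping Trnkov\'a's group onto a finite one. However, the sets involved are infinite, and nothing guarantees that they remain distinct in a finite quotient. Nor can one simply add the missing points by hand: to force $X+Y = Z+W$, one puts new points into $Z$ and $W$, these create new sums, and the new sums call for new points in $X$ and $Y$.
\end{remark}

The following examples give an idea of what an embedding has to achieve.

\begin{examples}
(1) The set $X = \{0,1\} \subseteq \mathbb Z/(n+1)\mathbb Z$ generates the cyclic semigroup defined by $x^n = x^{n+1}$.

(2) In $G = (\mathbb Z/2\mathbb Z)^{2n}$, let $X_i$ consist of the vectors that vanish in at least one of the coordinates $2i-1$ and $2i$. Then $X_i + X_i = G$ for each $i$, and yet $X_1 + \cdots + X_n \ne G$. So short sums may have to fill the group while long ones do not, as in the work of Haight \cite{Hai73} and Ruzsa \cite{Ruz16} on difference sets.

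(3) Finiteness does impose new laws on non-abelian groups. If $G$ is a finite group, then the idempotents of $\mathcal P(G)$ are subgroups, so two idempotents with $XY = X$ and $YX = Y$ are equal. Thus the two-element left zero semigroup does not embed into $\mathcal P(G)$.
\end{examples}

Our main result (Theorem \ref{thm:main}) gives a positive answer to both Lau's problem and the question of Bershadsky and Kublanovsky. It follows that any finite pattern of equalities and non-equalities that is consistent with associativity and commutativity is realized by sumsets in a finite abelian group (Corollary \ref{cor:laws}). We also characterize the finitely generated monoids that embed into $\mathcal P_{\fin,0}(S)$ for a non-trivial Puiseux monoid $S$ (Theorem \ref{thm:puiseux}). The only constraints are the additivity of the maximum and a consequence of the key lemma of \cite{TY25}. In particular, although $\mathcal P_{\fin,0}(S)$ determines $S$, the isomorphism types of its finitely generated submonoids do not depend on $S$.

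Nearly all the work goes into the finite case. We regard the repeated splitting and merging of summands in Remark \ref{rem:quotients} as a distributed computation, and show that a bounded amount of information about its past suffices. For this we borrow ideas from the theory of asynchronous automata, due to Zielonka \cite{Zie87} and Mukund and Sohoni \cite{MS97}, along with the bounded time-stamps of Israeli and Li \cite{IL93}.

\section{The proof}
\label{sec:proof}

We write $\llb a, b \rrb$ for the set of integers from $a$ to $b$. Homomorphisms between monoids preserve the identity. A \evid{nilmonoid} is a commutative monoid with a zero $0 \ne 1$ in which every element other than $1$ has a power equal to $0$. In a nilmonoid, $b = bc \ne 0$ implies $c = 1$, and so divisibility is a partial order.

A \evid{complex} on a set $\Omega$ is a non-empty family of subsets of $\Omega$ that is closed under taking subsets. The complexes on $\Omega$ form a commutative monoid $\mathcal K(\Omega)$, with identity $\{\emptyset\}$, under the operation
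$$
\Delta \ast \Delta' := \{A \cup A' \colon A \in \Delta,\ A' \in \Delta'\}.
$$
If $G_\omega$ ($\omega \in \Omega$) are non-trivial abelian groups, then
\begin{equation}\label{equ:support}
\Delta \mapsto \Bigl\{g \in \prod\nolimits_{\omega} G_\omega \colon \{\omega \colon g_\omega \ne 0\} \in \Delta\Bigr\}
\end{equation}
embeds $\mathcal K(\Omega)$ into $\mathcal P(\prod_\omega G_\omega)$, since a vector is supported in $A \cup A'$ if and only if it is the sum of a vector supported in $A$ and one supported in $A'$. The \evid{sum} of a family of homomorphisms $F_i \colon M \to \mathcal K(\Omega_i)$ is the homomorphism that sends $c$ to the family of all $A \subseteq \bigsqcup_i \Omega_i$ with $A \cap \Omega_i \in F_i(c)$ for each $i$.

Let $b$ be a non-zero element of a nilmonoid $M$. A \evid{model} for $b$ is a homomorphism $F \colon M \to \mathcal K(\Omega)$ such that $\Omega \in F(c)$ whenever $c \nmid b$. It is \evid{finite} if $\Omega$ is, and \evid{sharp} if $\Omega \notin F(b)$. Infinite sharp models can be obtained by free splitting, in the spirit of \cite{Trn75}; the use of fresh coordinates to defeat unwanted sums is familiar from \cite{Hai73, Ruz16}.

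\begin{lemma}\label{lem:infinite}
Every non-zero element $b$ of a nilmonoid $M$ has a sharp model.
\end{lemma}

\begin{proof}
The \emph{product} and the \emph{union} of a finite sequence of pairs $(c_i, A_i)$ will mean $\prod c_i$ and $\bigcup A_i$. We construct sets $\Omega_n$ and indexed families $\mathcal A_n$ of pairs $(c,A)$, with $1 \ne c \in M$ and $A \subseteq \Omega_n$, such that no finite sequence in $\mathcal A_n$ has product dividing $b$ and union $\Omega_n$. Let $\Omega_0$ be a singleton, and let $\mathcal A_0$ consist of the pairs $(c,\Omega_0)$ with $c \nmid b$.

Given $\mathcal A_n$, let $E$ be the set of triples $e = (\mathfrak s, d_1, d_2)$, where $d_1, d_2 \ne 1$ and $\mathfrak s$ is a finite sequence in $\mathcal A_n$ with product $d_1d_2$; and let $A_e$ be the union of $\mathfrak s$. Put $\Omega_{n+1} := \Omega_n \times \{1,2\}^E$. Let $\mathcal A_{n+1}$ consist of the pull-backs of the old pairs and, for each $e \in E$, of the two new pairs $(d_i, A_e \times \{\xi \colon \xi(e) = i\})$.

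Suppose that a sequence in $\mathcal A_{n+1}$ has product dividing $b$ and union $\Omega_{n+1}$. If it contains both new pairs of some $e$, then we may replace all their occurrences by one copy of $\mathfrak s$ without losing either property. Once this has been done for all such $e$, there is a $\xi \in \{1,2\}^E$ such that $\Omega_n \times \{\xi\}$ misses the sets in the remaining new pairs. Hence the old pairs in the sequence cover $\Omega_n$, a contradiction.

Finally, pull all pairs back to the inverse limit $\Omega$ of the $\Omega_n$, which maps onto each of them. Let $F(c)$ consist of the subsets of the unions of finite sequences with product $c$. By construction, $F$ is a sharp model for $b$.
\end{proof}

Our goal is to find a \emph{finite} sharp model when $M$ is finite (Proposition \ref{prop:finite}). This takes two preparatory results, Propositions \ref{prop:views} and \ref{prop:loads}.

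\subsection{Checking reachability in pairs}

We will need the following result of Erd\H{o}s \cite{Erd63}.

\begin{theorem}[Erd\H{o}s' theorem]\label{thm:erdos}
For every $k \ge 1$ there is a finite tournament in which, for any set of at most $k$ vertices, some other vertex beats all of them.
\end{theorem}

Let $I$ be a non-empty finite set, whose elements we call \evid{processes}. A \evid{path} in $I$ is a non-empty sequence of distinct elements of $I$. We write $\pi s$ for the path obtained by appending $s$ to $\pi$, and $n(\pi)$ for the number of paths having $\pi$ as a prefix, $\pi$ included.

Fix $r \in I$ and sets $W_t$ ($t \in I$) of size at most $k$. A \evid{$k$-register} for $(W_t)$ with \evid{owner} $r$ is a family of sets $R_\pi$, indexed by the paths starting at $r$, such that
\begin{equation}\label{equ:register}
R_{\pi s} \subseteq R_\pi, \qquad |R_\pi| \le k\, n(\pi), \qquad W_t \subseteq \bigcup \{R_\pi \colon \pi \text{ ends at } t\}.
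\end{equation}
In particular, the \evid{root entry} $R_r$ contains every $W_t$. The \evid{keepers} of $R_\pi$ are the last two terms of $\pi$ (just $r$, if $\pi = r$). Each condition in Eq.~\eqref{equ:register} involves only entries with a common keeper.

\begin{lemma}\label{lem:register}
Let $(R_\pi)$ be as above, let $T \subseteq I$, and let $Y$ be a set, with $Y = \emptyset$ unless $r \in T$. Let $W'_t$ be sets of size at most $k$ such that $W'_t = W_t$ for $t \notin T$ and $W'_t \subseteq Y \cup \bigcup_{s \in T} W_s$ for $t \in T$. Then there is a $k$-register $(R'_\pi)$ for $(W'_t)$, with owner $r$, such that $R'_r \subseteq R_r \cup Y$ and every entry with a keeper outside $T$ is unchanged.
\end{lemma}

\begin{proof}
Call $\pi$ \emph{free} if all keepers of $R_\pi$ are in $T$. Set $R_r^+ := R_r \cup Y$ and, recursively, $R^+_{\pi s} := R^+_\pi$ if $\pi s$ is free and $R^+_{\pi s} := R_{\pi s}$ otherwise. Then $R_\pi \subseteq R^+_\pi$ and $R^+_{\pi s} \subseteq R^+_\pi$.

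Let $t \in T$ and $a \in W'_t$. We have $a \in R^+_\pi$ for some $\pi$ ending in $T$, and we may arrange that $\pi$ ends at $t$: pass to a prefix if $t$ occurs in $\pi$, and to the free path $\pi t$ if not.

Now put $R'_\pi := R_\pi$ if $\pi$ is not free. For a free path $\pi$ ending at $t$, put, by decreasing length,
$$
R'_\pi := (W'_t \cap R^+_\pi) \cup \bigcup\nolimits_s R'_{\pi s}.
$$
By induction, $R'_\pi \subseteq R^+_\pi$ and $|R'_\pi| \le k\,n(\pi)$. The inclusion $R'_{\pi s} \subseteq R'_\pi$ is clear if $\pi$ is free, and otherwise follows from $R'_{\pi s} \subseteq R^+_\pi = R_\pi$. The last condition in Eq.~\eqref{equ:register} holds for $t \in T$ by the previous paragraph, and is unaffected for $t \notin T$.
\end{proof}

A \evid{system} on $I$ consists of finite sets $X_r$ of \evid{local states}, an \evid{initial state} $x^0 \in \prod_{r \in I} X_r$, and a set of \evid{moves}. A move is a triple $(T,y,y')$ with $\emptyset \ne T \subseteq I$ and $y, y' \in \prod_{r \in T} X_r$. It applies to any state whose restriction to its \evid{support} $T$ is $y$, and changes that restriction to $y'$. A state is \evid{reachable} if it arises from $x^0$ by finitely many moves.

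\begin{proposition}\label{prop:views}
For every system there are finite sets $V_r$ $(r \in I)$ of \evid{views}, each $v \in V_r$ having a state in $X_r$ and a \evid{label} $\ell_s(v)$ towards every $s \ne r$, with the following properties. Call a family $(v_r) \in \prod_r V_r$ \evid{coherent} if $\ell_s(v_r) = \ell_r(v_s)$ for all $r \ne s$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a coherent family $(v_r^0)$ with state $x^0$.
\item The state of every coherent family is reachable.
\item If a move with support $T$ applies to the state of a coherent family, then the views indexed by $T$ can be changed so as to give a coherent family with the resulting state.
\end{enumerate}
\end{proposition}

The records and tables below adapt the primary and secondary information of \cite{MS97}; see also \cite{Zie87}. The registers serve to make (ii) hold for \emph{all} coherent families, and not only for those produced by running the system.

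\begin{proof}
\step{Step 1: Views}
Let $n$ be the number of paths with a given first term. Put $k_1 := |I|^2$ and $k_2 := k_1(n+1)$, and fix a tournament as in Theorem \ref{thm:erdos} for $k = k_2 n$. An \evid{$r$-stamp} is either a pair consisting of a vertex of the tournament and a state in $X_r$, or a special \emph{initial} $r$-stamp, whose state is $x^0_r$. For $r$-stamps, write $a < a'$ if the vertex of $a'$ beats that of $a$, or if $a$ is initial and $a'$ is not. Write $a \le a'$ if $a < a'$ or $a = a'$. This relation is not transitive in general.

A \evid{cut} is a tuple $u = (u_r)_{r \in I}$, where $u_r$ is an $r$-stamp. Cuts are compared coordinatewise, and each has a state in $\prod_r X_r$. Let $c^0$ be the cut of initial stamps. We write $u \Rightarrow u'$ if $u \le u'$ and the state of $u'$ arises from that of $u$ by a sequence of moves with supports contained in $\{r \colon u_r \ne u'_r\}$.

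A \evid{record} $f$ consists of a non-empty set $T(f) \subseteq I$ and a cut $c(f)$. A \evid{table} for $f$ is a family of records $f[q]$ ($q \in I$) such that, for each $q$,
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $q \in T(f[q])$, $c(f[q])_q = c(f)_q$, and $c(f[q]) \le c(f)$;
\item either $f[q] = f$, or $c(f[q])_p < c(f)_p$ for some $p \in T(f[q])$.
\end{enumerate}

A view of a process $t$ contains, first, \evid{primary} records $e^t_q$ ($q \in I$), each with a table, where the table for $e^t_t$ is $(e^t_q)_{q \in I}$. We put $z^t := c(e^t_t)$, and the state of the view is that of the stamp $z^t_t$. We say that $t$ \evid{uses} the (at most $k_1$) records in these tables. Secondly, the view contains the entries kept by $t$ of two registers for each owner $r$:
\begin{itemize}
\item a $k_1$-register of records $e$ with $r \in T(e)$, with root entry $O_r$, where $W_t$ is the set of such records used by $t$;
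\item a $k_2$-register of $r$-stamps, with root entry $Z_r$, where $W_t$ is the set of $r$-stamps \evid{used} by $t$, i.e., occurring in a record used by $t$ or in a record of $O_t$.
\end{itemize}
The following conditions, which involve only the data of $t$, are required:
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item The conditions in Eq.~\eqref{equ:register} on the sets $W_t$ and the entries kept by $t$ hold.
\item $Z_t$ is totally ordered by $\le$, with maximum $z^t_t$. If $e, e' \in O_t$ and $c(e)_t \le c(e')_t$, then $c(e) \le c(e')$.
\item For each $r$, the $r$-stamps used by $t$ are totally ordered. If $J_t$ is the set of all joins (coordinatewise maxima) of cuts $c(e^t_q)$, including the empty join $c^0$, then $u \Rightarrow z^t$ for all $u \in J_t$.
\end{enumerate}
The label towards $s$ is the list of all register entries kept by both $t$ and $s$. There are finitely many views. To get (i), take every record to be $(I, c^0)$, and every register entry to be the singleton of this record or of the initial stamp.

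\step{Step 2: Coherent families}
Fix a coherent family. Its entries fit together into registers. So all used $r$-stamps lie in $Z_r$, and are totally ordered with maximum $z^r_r$. The cuts made of used or initial stamps thus form a distributive lattice, on which $\Rightarrow$ is transitive. Similarly, if $e$ is a used record and $f$ a primary record (of any process), then
\begin{equation}\label{equ:below}
r \in T(e) \text{ and } c(e)_r \le c(f)_r \quad\text{imply}\quad c(e) \le c(f[r]) \le c(f),
\end{equation}
because $e$ and $f[r]$ both lie in $O_r$.

Call a primary record $f$ \emph{recent for $t$} if $z^t_q \le c(f)_q$ for some $q \in T(f)$. We claim that, in this case, $c(f) \wedge z^t \in J_t$. Put
$$
Q := \{p \in I \colon z^t_p \le c(f)_p\} \qquad\text{and}\qquad u := \bigvee\nolimits_{p \in Q} c(e^t_p).
$$
By (T1) and Eq.~\eqref{equ:below}, $u \le c(f) \wedge z^t$, with equality in the coordinates from $Q$. Let $r \notin Q$. Then $c(f[r]) \le z^t$ by Eq.~\eqref{equ:below}. Among the entries $g$ of the table for $f$ with $c(f[r]) \le c(g) \le z^t$, choose one with $c(g)$ maximal.

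There is some $p \in T(g) \cap Q$. For $g = f$, this is the hypothesis. Otherwise, (T2) gives $p \in T(g)$ with $c(g)_p < c(f)_p$, so that $c(f[p])$ is strictly above $c(g)$ by Eq.~\eqref{equ:below}. By maximality $c(f[p]) \not\le z^t$, and Eq.~\eqref{equ:below} forces $p \in Q$. Now $c(g)_p \le z^t_p = c(e^t_p)_p$, whence $c(g) \le c(e^t_p) \le u$. Therefore $c(f)_r \le u_r$, and the claim follows.

Let $w$ be a (possibly empty) join of cuts of primary records that are recent for $t$. By distributivity, $w \wedge z^t \in J_t$, so $w \wedge z^t \Rightarrow z^t$. The cuts $w$ and $w \vee z^t$ differ in the same coordinates as $w \wedge z^t$ and $z^t$, and there they agree with the latter two, respectively. Hence
\begin{equation}\label{equ:glue}
w \Rightarrow w \vee z^t.
\end{equation}
Each $e^s_s$ is recent for every $t$. Adding the cuts $z^t$ one at a time, we obtain $c^0 \Rightarrow \bigvee_t z^t = (z^r_r)_{r \in I}$, which is (ii).

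\step{Step 3: Moves}
Suppose that a move with support $T$ applies, and let $w := \bigvee_{t \in T} z^t$. Define a cut $z$ as follows. For $r \notin T$, set $z_r := w_r$. For $r \in T$, let $z_r$ be a stamp that has the new local state and is greater than all members of $Z_r$; it exists since $|Z_r| \le k_2 n$. Then $w \Rightarrow z$.

Let $f$ be the record $(T,z)$. For $q \in T$, put $f[q] := f$. For $q \notin T$, put $f[q] := e^s_q$, where $s \in T$ maximizes $z^s_q$. This is a table for $f$. Indeed, (T1) is clear, and (T2) for $q \notin T$ is inherited from the table for $e^s_s$, unless $e^s_q = e^s_s$, in which case $p = s$ will do. Give every $t \in T$ the primary records $f[q]$, with the table just defined for $q \in T$ and with their old tables for $q \notin T$.

Every record now used by a member of $T$ is $f$ or was already used by a member of $T$. So Lemma \ref{lem:register} updates the registers of records, the new $O_t$ being contained in $O_t \cup \{f\}$. After that, every stamp used by a member of $T$ is one of the $z_r$ with $r \in T$ or was already used by a member of $T$, and the same lemma updates the registers of stamps. The views outside $T$ are untouched, the labels agree, and (V1) holds. So does (V2), since every $e$ in the old $O_t$ satisfies $c(e) \le z^t \le z$ and $c(e)_t < z_t$ for $t \in T$.

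The first part of (V3) is clear. For the second, let $u$ be a join of cuts $c(f[q])$. If some $q \in T$ takes part, then $u = z$. If not, the records involved are recent for every $t \in T$, by their choice. Then Eq.~\eqref{equ:glue}, applied to the members of $T$ in turn, yields $u \Rightarrow w \Rightarrow z$. This proves (iii).
\end{proof}

\subsection{Token games}

A \evid{token game} consists of a finite set $P$; a finite set of \evid{tokens} $t$, each with a \evid{block} $B(t) \subseteq P$; a finite set of \evid{operations}; and a family of sets of tokens, called \evid{targets}. An operation $o$ has a finite list $\In(o)$ of input tokens and a non-empty finite list $\Out(o)$ of output tokens, and its outputs have pairwise disjoint blocks. We require:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The blocks of the tokens in a target are non-empty and partition $P$.
\item If a target $K$ contains all outputs of $o$, then the blocks of the inputs are non-empty and partition the union of the blocks of the outputs, and replacing the outputs by the inputs turns $K$ into a target.
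\end{enumerate}
An operation is \evid{regular} if some target contains all its outputs, and \evid{singular} otherwise.

\begin{proposition}\label{prop:loads}
For every token game there are a finite set $\Xi$ and, for each token $t$, a non-empty family of subsets of $\Xi$, called the \evid{loads} of $t$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given loads of the inputs of a regular operation, there are loads of its outputs whose union contains the given ones.
\item The outputs of each singular operation have loads whose union is $\Xi$.
\item If one load is chosen for each token of a target, their union is not $\Xi$.
\end{enumerate}
\end{proposition}

The idea is that a family of loads can cover $\Xi$ only by encoding coherent views, and these would certify that the target descends from a singular operation. The difficulty is that such an operation must cover $\Xi$ by itself, although it may involve only a part of $P$. Its outputs must therefore carry the initial views of all other processes and hand them over later. Much as in the alternating bit protocol, we tag each handover to keep it apart from the remains of earlier ones.

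\begin{proof}
\step{Step 1: One singular operation}
It suffices to construct, for each singular operation $\varepsilon$, a set $\Xi_\varepsilon$ and loads satisfying (i), (iii), and the instance of (ii) for $\varepsilon$. Indeed, let $\Xi := \prod_\varepsilon \Xi_\varepsilon$ (a singleton if there is no $\varepsilon$), and take as loads of $t$ the sets $\{\xi \colon \xi_\varepsilon \in L_\varepsilon \text{ for some } \varepsilon\}$, where each $L_\varepsilon$ is a load of $t$ in $\Xi_\varepsilon$. Property (i) can be checked factor by factor, and sets of this form cover $\Xi$ if and only if their components cover one of the factors.

So fix $\varepsilon$. If an output of $\varepsilon$ has an empty block, then it is neither in a target nor an input of a regular operation. We can then take $\Xi$ to be a singleton, and give that token the load $\Xi$ and all others the empty load. From now on, the outputs of $\varepsilon$ have non-empty blocks.

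\step{Step 2: A system}
A \evid{node} is a path in $P$ whose first term is in the block of an output of $\varepsilon$. Let $N$ be the number of nodes. The \evid{roots} are the nodes with one term. The \evid{children} of $\pi$ are the nodes $\pi p$; its \evid{descendants} are the $n(\pi)$ nodes with prefix $\pi$, including $\pi$; and its \evid{relatives} are its children and its proper prefixes. A node \evid{lies on} a token $t$ if its last term is in $B(t)$. For a set $Q$ of nodes, $Q_t$ denotes the set of its members lying on $t$.

We define a system whose processes are the nodes. A local state is either a symbol $\bot$ or a pair consisting of a token and a set of nodes. Let $K$ be a set of tokens with disjoint blocks and $Q$ a set of nodes lying on them. We denote by $[K,Q]$ the state that assigns $(t, Q_t)$ to the nodes in $Q_t$, for each $t \in K$, and $\bot$ to the nodes outside $Q$. The initial state is $[\Out(\varepsilon), Q^0]$, where $Q^0$ is the set of roots. The moves are the triples
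\begin{equation}\label{equ:move}
\bigl(E,\ [\In(o), Q]|_E,\ [\Out(o), E]|_E\bigr),
\end{equation}
where $o$ is regular, $E$ is a set of nodes lying on the outputs of $o$ with $E_t \ne \emptyset$ for every output $t$, and $Q \subseteq E$. We have that
\begin{equation}\label{equ:unreachable}
\text{no state } [K,Q'] \text{ with } K \text{ a target is reachable.}
\end{equation}
In fact, such a state is not initial, as $\varepsilon$ is singular. If it results from the move \eqref{equ:move}, then every output $t$ of $o$ is in $K$ and satisfies $Q'_t = E_t$. The preceding state is thus $[K', (Q' \setminus E) \cup Q]$, with $K'$ the target provided by (G2), and we conclude by induction on the number of moves.

Fix views for this system as in Proposition \ref{prop:views}. We call $v^0_\pi$ the \emph{initial view} of $\pi$.

\step{Step 3: Decorations and loads}
A \evid{channel} is a function $\gamma$ from the non-root nodes to $\llb 0, N \rrb$. Its restriction $\gamma|\pi$ to the non-root prefixes of $\pi$ is an \evid{address} of $\pi$. (A root has only the empty address.) A \evid{decoration} of a node $\pi$ consists of the data in (D1) and (D2).

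\begin{enumerate}[label=\textup{(D\arabic*)}]
\item A set $U_\pi$ of addresses of $\pi$ and a partial function $\tau_\pi$ from the children of $\pi$ to $\llb 0, N \rrb$, such that
$$
|U_\pi| \le 1 + \sum\nolimits_{\sigma \in \operatorname{dom} \tau_\pi} n(\sigma).
$$
Either both are empty, and $\pi$ is \evid{idle}, or an address $\alpha_\pi \in U_\pi$ is distinguished.
\end{enumerate}
Note that $|U_\pi| \le n(\pi) \le N$. In a channel $\gamma$, we say that $\pi$
\begin{itemize}
\item is \evid{active} if it is not idle and $\gamma|\pi = \alpha_\pi$, and \evid{inactive} otherwise;
\item is \evid{spoiled} if $\gamma|\pi \in U_\pi$ and $\gamma(\sigma) \ne \tau_\pi(\sigma)$ for some $\sigma \in \operatorname{dom}\tau_\pi$;
\item \evid{carries} $\sigma$ if $\pi$ is active and $\sigma$ is a descendant of a child of $\pi$ not in $\operatorname{dom}\tau_\pi$.
\end{itemize}

\begin{enumerate}[label=\textup{(D\arabic*)}, start=2]
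\item For each channel in which $\pi$ is active, a view in $V_\pi$ and a status. The status is either \evid{alive}, or \evid{dead} with a \evid{rank} in $\mathbb Z/(N+1)\mathbb Z$ and some \evid{claims}, in one of four ways:
\begin{enumerate}[label=\textup{(\alph*)}]
\item rank $0$ and the claim ``false'';
\item rank $0$ and a claim ``$\sigma$ is inactive'', with $\sigma$ a proper prefix of $\pi$ or $\sigma \in \operatorname{dom}\tau_\pi$;
\item rank $\rho+1$ and a claim ``$\sigma$ is dead of rank $\rho$'';
\item rank $0$ and the claims ``$\sigma$ is dead with view $w_\sigma$'' ($\sigma \in E$), where $(w_\sigma)_{\sigma \in E}$ is a family of views that does not extend to a coherent family.
\end{enumerate}
\end{enumerate}

Let $\Theta$ be the finite set of pairs $(\pi,\varphi)$, where $\pi$ is a node and $\varphi$ is either ``false'' or one of the following formal statements \emph{about} a node $\sigma$: ``$\sigma$ is inactive'', for $\sigma$ a relative of $\pi$; ``$\sigma$ is dead of rank $\rho$''; ``$\sigma$ is dead with view $w$''; and ``$\sigma$ has label $\ell$ towards $\pi$'', for $\sigma \ne \pi$. Here $\rho$, $w$, and $\ell$ range over all ranks, views, and labels. In a given channel, the decoration of $\sigma$ determines which statements about $\sigma$ are true; if $\sigma$ is inactive, only the first one is.

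An active node $\pi$ with view $v$ \evid{asserts} its claims, if any, and the statements ``$\sigma$ has label $\ell_\sigma(v)$ towards $\pi$'' for all $\sigma \ne \pi$. In a given channel, let $C(\pi) \subseteq \Theta$ consist of
\begin{itemize}
\item all $(\pi',\varphi)$ such that $\varphi$ is a true statement about $\pi$, and
\item if $\pi$ is active, all $(\pi,\varphi)$ such that $\pi$ does not assert $\varphi$.
\end{itemize}
Let $C^0(\pi)$ be the value that $C(\pi)$ takes when $\pi$ is active and alive with its initial view. The \evid{contribution} of $\pi$ in the channel is $\Theta$ if $\pi$ is spoiled. Otherwise, it is the union of $C(\pi)$ and the sets $C^0(\sigma)$ for the nodes $\sigma$ carried by $\pi$.

A decoration of a token $t$ is a decoration of all nodes lying on $t$, subject to:
\begin{enumerate}[label=\textup{(D\arabic*)}, start=3]
\item In each channel, if $Q$ is the set of active nodes lying on $t$, then either they are all dead, or they are all alive with views of state $(t,Q)$.
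\end{enumerate}
Let $\Xi$ be the product of the set of channels with $\Theta$. Each decoration of $t$ defines a load, namely the set of all $(\gamma,\theta)$ such that $\theta$ is contributed in the channel $\gamma$ by a node lying on $t$. Every token has a load, since we may declare all nodes idle.

For (ii), decorate the outputs of $\varepsilon$ as follows. Each root has the empty address, has $\tau_\pi$ empty, and is alive with its initial view in every channel; all other nodes are idle. Every non-root is then carried, so the total contribution in each channel contains $\bigcup_\pi C^0(\pi)$. This union is $\Theta$, because the initial views are coherent.

\step{Step 4: Proof of \textup{(i)}}
Let $o$ be a regular operation with decorated inputs. By (G2), the same nodes lie on the inputs and on the outputs; call them the \emph{pool}. We change their decorations in two phases, never decreasing their total contribution in any channel, so that in the end (D3) holds for the outputs.

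\emph{First phase.} Go through the non-root nodes $\sigma$ of the pool by increasing length. Do nothing unless the parent $\pi$ of $\sigma$ is in the pool, is not idle, and has $\sigma \notin \operatorname{dom}\tau_\pi$. In that case, pick $j \in \llb 0,N \rrb$ different from $\beta(\sigma)$ for all $\beta \in U_\sigma$. Put $\tau_\pi(\sigma) := j$, and add to $U_\pi$ the restrictions of the members of $U_\sigma$. Then \emph{reset} $\sigma$: let $\alpha_\sigma$ extend $\alpha_\pi$ by $\sigma \mapsto j$, let $U_\sigma := \{\alpha_\sigma\}$, let $\tau_\sigma$ be empty, and make $\sigma$ alive with its initial view wherever it is now active. Conditions (D1) and (D2) are preserved.

Consider the effect of this step in a channel $\gamma$. If $\pi$ is spoiled afterwards, then nothing is lost, so suppose it is not. Then $\pi$ was not spoiled before. Moreover, $\gamma|\sigma$ was not in the old $U_\sigma$, by the choice of $j$; so $\sigma$ was neither active nor spoiled. If $\pi$ is inactive, no contribution changes. If $\pi$ is active, then $\gamma(\sigma) = j$. Thus $\sigma$ becomes active and contributes all the sets $C^0(\sigma')$ that $\pi$ has given up. It remains to account for the pairs $(\pi', \text{``$\sigma$ is inactive''})$, where $\pi'$ is either $\pi$ or a proper descendant of $\sigma$. In the second case the pair is in $C^0(\pi')$. In the first it is in $C(\pi)$, since by (b) the node $\pi$ cannot have made this claim.

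We record that, if no node of the pool is spoiled in $\gamma$ at the end of this phase, then no node that was originally active in $\gamma$ has been reset. Otherwise its parent, which is not reset later, would be spoiled.

\emph{Second phase.} We treat each channel separately. Let $E$ be the set of active nodes in the pool, which we may assume non-empty. When a node \emph{dies} below, it keeps its view, so it only ceases to contribute the pairs given by its claims. If some node of the pool is spoiled, let all living members of $E$ die as in (a); the total contribution is still $\Theta$.

Suppose that no node of the pool is spoiled. Let every living $\pi \in E$ that has an inactive relative $\sigma$ in the pool die as in (b). This is allowed, because all children of $\pi$ in the pool now belong to $\operatorname{dom}\tau_\pi$. If at this point $E$ has a dead member $\sigma$, let all its living members die as in (c), with a true claim about $\sigma$. All claims made here are true statements about nodes of the pool, so nothing is lost, and we are done.

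We are left with the case where all members of $E$ are alive and have no inactive relative in the pool. Then $E_t \ne \emptyset$ for every output $t$. Indeed, given $\pi \in E$ and $p \in B(t)$, either a prefix of $\pi$ or the child $\pi p$ ends at $p$, and this node is in $E$. Let $Q \subseteq E$ be the set of nodes of the pool that were active before the first phase. They have kept their views and status, while the nodes in $E \setminus Q$ are non-roots with their initial views. By (D3), the views $(w_\sigma)_{\sigma \in E}$ have state $[\In(o),Q]|_E$.

If these views do not extend to a coherent family, let all members of $E$ die as in (d); again the claims are true. If they do extend, apply Proposition \ref{prop:views}(iii) to the move \eqref{equ:move}, and give the members of $E$ their new views. Then (D3) holds for the outputs. The labels towards nodes outside $E$ are unchanged. For distinct $\pi, \sigma \in E$ the new labels agree, so every pair $(\pi, \text{``$\sigma$ has label $\ell$ towards $\pi$''})$ is contributed by $\pi$ or by $\sigma$. No other pair is affected, and (i) follows.

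\step{Step 5: Proof of \textup{(iii)}}
Let the tokens of a target $K$ be decorated. By (G1), each node gets exactly one decoration. Define a channel $\gamma$ by recursion on length. For a child $\sigma$ of $\pi$, put $\gamma(\sigma) := \tau_\pi(\sigma)$ if $\gamma|\pi \in U_\pi$ and $\sigma \in \operatorname{dom}\tau_\pi$. Otherwise, choose $\gamma(\sigma)$ different from $\beta(\sigma)$ for all $\beta \in U_\sigma$.

In this channel no node is spoiled. If the second rule is used for $\sigma$, then $\gamma|\sigma \notin U_\sigma$, and so it is used for all descendants of $\sigma$. Hence \emph{every carried node is inactive}. Also, no node has two carriers, for the shorter one would carry the longer one.

Assume for a contradiction that the total contribution in $\gamma$ is $\Theta$. Looking at the pairs $(\pi, \text{``false''})$, we see that every node is active or carried, and that none is dead as in (a). Let $v_\pi$ be the view of $\pi$ if $\pi$ is active, and its initial view if $\pi$ is carried. As exactly one of these cases occurs, the pair $(\pi, \text{``$\sigma$ has label $\ell_\sigma(v_\pi)$ towards $\pi$''})$ is contributed only if $\ell_\pi(v_\sigma) = \ell_\sigma(v_\pi)$. So $(v_\pi)$ is coherent. For the same reason, all claims of dead nodes are true.

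This rules out (d). Suppose that $\pi$ is dead as in (b). Then $\sigma$ is inactive, and hence carried. Since $\sigma$ is a proper prefix of $\pi$ or belongs to $\operatorname{dom}\tau_\pi$, its carrier also carries the active node $\pi$, which is impossible. So every dead node is as in (c). If there were one, then all $N+1$ ranks would occur among the $N$ nodes.

Thus the set $Q'$ of active nodes has only living members. By (D3), the coherent family $(v_\pi)$ has state $[K,Q']$. This contradicts Proposition \ref{prop:views}(ii) and Eq.~\eqref{equ:unreachable}.
\end{proof}

\subsection{From models to embeddings}

We can now prove the finite analogue of Lemma \ref{lem:infinite}.

\begin{proposition}\label{prop:finite}
Every non-zero element $b$ of a finite nilmonoid $M$ has a finite sharp model.
\end{proposition}

\begin{proof}
We induct on the number of divisors of $b$. For $b = 1$, take $\Omega$ to be a singleton and $F(c) := 2^\Omega$ for all $c \ne 1$. Let $b \ne 1$, and form the sum of finite sharp models for the proper divisors of $b$. This is a model for $b$ on a finite set $\Omega_0$. Call a finite model $F$ for $b$, on a set $\Omega \supseteq \Omega_0$, \emph{good} if no member of $F(b')$ contains $\Omega_0$ when $b'$ is a proper divisor of $b$. The model just formed is good.

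A \emph{token} of a good model $F$ is a pair $(c,A)$ with $1 \ne c \mid b$ and $A \in F(c)$. A \emph{cover} is a finite sequence of tokens with product $b$ and union $\Omega$. Its \emph{private set} is the set of points of $\Omega_0$ covered by exactly one of its terms. Every term contains a point of the private set, because the product of the other terms is a proper divisor of $b$.

Choose a good model $F$ for which the number of subsets of $\Omega_0$ that occur as private sets is least. If this number is zero, then $(b,\Omega)$ is not a token and $F$ is sharp. Suppose it is not zero, and let $P$ be a private set that is minimal under inclusion. We define a token game. The block of $(c,A)$ is $A \cap P$, and the targets are the covers with private set $P$. Their terms have non-empty blocks that partition $P$, so we may regard them as sets, and (G1) holds. For all divisors $c, c' \ne 1$ of $b$, we introduce the following operations:
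\begin{itemize}
\item If $cc' \mid b$, then for all $A \in F(c)$ and $A' \in F(c')$, a \emph{merge} with inputs $(c,A)$, $(c',A')$ and output $(cc', A \cup A')$.
\item If $cc' \mid b$, then for each $A'' \in F(cc')$, a \emph{split} with input $(cc',A'')$ and outputs $(c,A)$, $(c',A')$, for one choice of disjoint $A \in F(c)$ and $A' \in F(c')$ with union $A''$.
\item If $cc' \nmid b$, a \emph{source} with no input and outputs $(c,A)$, $(c',A')$, for one choice of disjoint $A \in F(c)$ and $A' \in F(c')$ with union $\Omega$.
\end{itemize}
No target contains both outputs of a source. Replacing the outputs of a merge or split by its inputs turns a target into a cover, and no point is covered fewer times than before. The new private set is thus contained in $P$, and equal to $P$ by minimality. This gives (G2).

Take $\Xi$ and the loads from Proposition \ref{prop:loads}, and put $\Omega' := \Omega \sqcup \Xi$. Let $F'(1) := \{\emptyset\}$, and $F'(c) := 2^{\Omega'}$ for $c \nmid b$. For the remaining $c$, let $F'(c)$ consist of the subsets of the sets $A \cup L$, where $(c,A)$ is a token and $L$ one of its loads.

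We check that $F'(c) \ast F'(c') = F'(cc')$. This is clear unless $c$ and $c'$ are divisors of $b$ other than $1$. If $cc' \mid b$, the two inclusions come from the merges and the splits, by parts (i) and (ii) of Proposition \ref{prop:loads}. If $cc' \nmid b$, then the source is singular and both sides are $2^{\Omega'}$. So $F'$ is a model for $b$.

The trace on $\Omega$ of a member of $F'(c)$ is in $F(c)$. Hence $F'$ is good, and each of its private sets is a private set of $F$. By the choice of $F$, some cover of $F'$ has private set $P$. Enlarge its terms to pairs $(c_i, A_i \cup L_i)$ as above. The tokens $(c_i,A_i)$ form a cover of $F$ with private set contained in $P$, that is, a target. But their loads $L_i$ cover $\Xi$, contrary to Proposition \ref{prop:loads}(iii).
\end{proof}

The passage from nilmonoids to arbitrary semigroups is due to Lau \cite{Lau79} in the finite case. We give an argument that also covers the periodic one.

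\begin{theorem}\label{thm:main}
Every finite commutative semigroup embeds into $\mathcal P(G)$ for some finite abelian group $G$. Every periodic commutative semigroup embeds into $\mathcal P(G)$ for some periodic abelian group $G$.
\end{theorem}

\begin{proof}
After adjoining an identity, we may work with a periodic commutative monoid $M$.

Suppose first that $M$ is a nilmonoid, and take the sum of sharp models for its non-zero elements. Of two distinct elements, one does not divide the other, and a sharp model for the latter separates them. So $M$ embeds into some $\mathcal K(\Omega)$ by Lemma \ref{lem:infinite}; and if $M$ is finite, we can take $\Omega$ finite by Proposition \ref{prop:finite}. By Eq.~\eqref{equ:support}, $M$ embeds into $\mathcal P(V)$ with $V = (\mathbb Z/2\mathbb Z)^\Omega$.

Suppose next that $M$ is subdirectly irreducible, and let $U$ be its group of units. If $e \ne 1$ is idempotent, then the congruence defined by $ex = ey$ is non-trivial and meets the Rees congruence of $eM$ trivially. So $eM = \{e\}$, i.e., $e$ is a zero. It follows that every non-unit is nilpotent. By the first case, there is an embedding $\phi$ of the monoid $(M \setminus U) \cup \{1\}$ into some $\mathcal P(V)$ as above, with $0 \in \phi(x)$ for all $x$ (take $V$ trivial if $M = U$). Define $\psi \colon M \to \mathcal P(V \times U)$ by
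$$
\psi(x) := \begin{cases}
\{(0,x)\} & \text{if } x \in U, \\
\{(v,u) \colon u \in U,\ v \in \phi(u^{-1}x)\} & \text{if } x \notin U.
\end{cases}
$$
This is a homomorphism: the case where a factor is a unit is immediate, and for non-units $x, y$ we use $\phi(u^{-1}x) + \phi(u'^{-1}y) = \phi((uu')^{-1}xy)$. Note that one may take $u' = 1$ when decomposing a given element of $\psi(xy)$. The map $\psi$ is injective on $U$, and also on $M \setminus U$, as we see from the slice $u = 1$. If it identified a unit with a non-unit, then taking powers would give $\psi(1) = \psi(0)$, and so $\phi(1) = \phi(0)$. Hence $\psi$ is an embedding.

In general, $M$ is a subdirect product of subdirectly irreducible quotients $M_i$, by Birkhoff's theorem, and finitely many suffice if $M$ is finite. Let $\psi_i \colon M_i \to \mathcal P(V_i \times U_i)$ be as above, and write $x_i$ for the image of $x \in M$ in $M_i$. Let $G$ be the torsion subgroup of $\prod_i (V_i \times U_i)$, written additively, and put
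$$
\Psi(x) := G \cap \prod\nolimits_i \psi_i(x_i).
$$
If $M$ is finite, then $G$ is the whole (finite) product and $\Psi$ is an embedding.

Otherwise, given $x, y \in M$, choose $m \ge 1$ such that $x^m$ and $y^m$ are idempotent. Each $\psi_i(x_i)$ contains an element of order dividing $2m$, namely $(0,x_i)$ or $(0,1)$. So $\Psi(x)$ projects onto every $\psi_i(x_i)$, and $\Psi$ is injective. Clearly $\Psi(x) + \Psi(y) \subseteq \Psi(xy)$. Conversely, let $g \in \Psi(xy)$. We can write $g_i = s_i + t_i$ with $s_i \in \psi_i(x_i)$ and $t_i \in \psi_i(y_i)$, where one of the summands has order dividing $2m$. This is automatic if $x_i$ or $y_i$ is a unit, and otherwise we take $u' = 1$ as noted. Since $g$ has finite order, so do $(s_i)$ and $(t_i)$. Thus $g \in \Psi(x) + \Psi(y)$.
\end{proof}

\begin{corollary}\label{cor:laws}
If a finite system of equations $w = w'$ and inequations $w \ne w'$ between semigroup words is solvable in some commutative semigroup, then it is solvable in $\mathcal P(G)$ for some finite abelian group $G$.
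\end{corollary}

\begin{proof}
Finitely generated commutative semigroups are residually finite, by a theorem of Mal'cev (see \cite{Gri01}). So the system is solvable in a finite commutative semigroup, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Back to numerical monoids}
\label{sec:numerical}

A finite monoid is \evid{aperiodic} if each of its elements satisfies $x^k = x^{k+1}$ for some $k$. The \evid{ideal class monoid} of a numerical monoid $S$ can be identified with the monoid, under set addition, of all $X \subseteq \mathbb N$ such that $0 \in X$ and $X + S = X$; see \cite{CDG24}.

\begin{corollary}\label{cor:aperiodic}
The following are equivalent for a finite commutative monoid $M$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is aperiodic.
\item $M$ embeds into $\mathcal P_{\fin,0}(\mathbb Z/n\mathbb Z)$ for some $n \ge 1$.
\item $M$ embeds into the ideal class monoid of some numerical monoid.
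\end{enumerate}
\end{corollary}

\begin{proof}
If $0 \in X$, then $X \subseteq X+X \subseteq \cdots$; so each of (b) and (c) implies (a). Assume (a). The subdirectly irreducible quotients of $M$ have no unit other than $1$. So the proof of Theorem \ref{thm:main} shows, on taking a sum, that $M$ embeds into $\mathcal K(\Omega)$ with $\Omega = \llb 1, r \rrb$ for some $r \ge 1$. Using cyclic groups of distinct prime orders in Eq.~\eqref{equ:support}, we get (b).

For (c), put $a_i := (r+1)^r + (r+1)^{i-1}$ for $i \in \Omega$, and $a_A := \sum_{i \in A} a_i$ for $A \subseteq \Omega$. Let $H$ be the additive monoid generated by the $a_i$ and all integers greater than $a_\Omega$. A sum of more than $r$ of the $a_i$ exceeds $a_\Omega$. Comparing digits in base $r+1$, we see that $a_1 + \cdots + a_r$ is the only way to write $a_\Omega$ as a sum of generators. So the divisors of $a_\Omega$ in $H$ are the (distinct) numbers $a_A$. Their complement $J$ in $H$ satisfies $J + H = J$, and contains $a_A + a_{A'}$ whenever $A \cap A' \ne \emptyset$. Therefore $\Delta \mapsto J \cup \{a_A \colon A \in \Delta\}$ embeds $\mathcal K(\Omega)$ into the ideal class monoid of the numerical monoid $J \cup \{0\}$.
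\end{proof}

Let $H$ be a commutative monoid with a zero. A \evid{degree} on $H$ is a function $d \colon H \setminus \{0\} \to \mathbb N$ such that $d(xy) = d(x) + d(y)$ whenever $xy \ne 0$, and
\begin{equation}\label{equ:collapse}
d(x) = d(y) \quad\text{implies}\quad x(xy)^k = y(xy)^k \text{ for some } k \in \mathbb N.
\end{equation}
The next lemma uses the standard primary decomposition argument for commutative semigroups \cite{Gri01}.

\begin{lemma}\label{lem:degree}
If $H$ is finitely generated and has a degree, then there is a homomorphism from $H$ to a finite aperiodic commutative monoid that separates each non-zero element from $0$ and from all other elements of the same degree.
\end{lemma}

\begin{proof}
By R\'edei's theorem (see \cite{Gri01}), the congruences on $H$ satisfy the ascending chain condition. So we may assume the lemma for all proper quotients of $H$. Fix a finite generating set.

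Suppose that some generator $g$ is neither cancellative nor nilpotent. Choose $k \ge 1$ such that $xg^{2k} = yg^{2k}$ implies $xg^k = yg^k$. The congruence defined by $xg^k = yg^k$ and the Rees congruence of $g^kH$ are both non-trivial, and their intersection is trivial by the choice of $k$. For each of them, $d$ is constant on the non-zero classes and induces a degree on the quotient. The product of the homomorphisms obtained from the two quotients does the job.

Suppose instead that every generator is cancellative or nilpotent, and let $C$ be the submonoid generated by the cancellative ones. Write $x \equiv y$ if $xp = yq$ for some $p, q \in C$. The quotient by this congruence is generated by finitely many nilpotent elements, so it is finite and aperiodic. If $x \equiv 0$, then $x = 0$. If $xp = yq$ with $x, y$ non-zero and of equal degree, then $d(p) = d(q)$. So $p = q$ by Eq.~\eqref{equ:collapse}, and hence $x = y$.
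\end{proof}

\begin{theorem}\label{thm:puiseux}
Let $S$ be a non-trivial Puiseux monoid, e.g., a numerical monoid. A finitely generated commutative monoid $M$ embeds into $\mathcal P_{\fin,0}(S)$ if and only if there is a homomorphism $d \colon M \to (\mathbb N,+)$ that vanishes only at the identity and satisfies Eq.~\eqref{equ:collapse} for all $x, y \in M$.
\end{theorem}

\begin{proof}
If $M \subseteq \mathcal P_{\fin,0}(S)$, let $d$ be the maximum, multiplied by a common denominator. By \cite[Lemma 2.2]{TY25}, the $k$-fold sums of any $X \in \mathcal P_{\fin,0}(\mathbb Q_{\ge 0})$ satisfy $(k+1)X = kX + \{0, \max X\}$ for all large $k$. So, if $X$ and $Y$ have the same maximum $m$, then $(k+1)X + kY$ and $kX + (k+1)Y$ are both equal to $kX + kY + \{0,m\}$ for large $k$. This is Eq.~\eqref{equ:collapse}.

Conversely, let $d$ be given. Adjoin a new zero to $M$, and apply Lemma \ref{lem:degree} and Corollary \ref{cor:aperiodic}. We get a homomorphism $\theta$ from $M$ to the ideal class monoid of a numerical monoid, which is injective on each fiber of $d$. Choose $u \ge 1$ such that every $\theta(x)$ contains all integers from $u$ on, and put
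$$
\Phi(x) := \theta(x) \cap \llb 0, 2u\, d(x) \rrb.
$$
Then $\Phi(1) = \{0\}$. For $x, y \ne 1$, the sets $\Phi(x) + \Phi(y)$ and $\Phi(xy)$ agree below $u$, and the remaining part of each is $\llb u, 2u\, d(xy) \rrb$. So $\Phi$ is a homomorphism into $\mathcal P_{\fin,0}(\mathbb N)$. It is injective, because $\Phi(x)$ determines $d(x)$ and, for $x \ne 1$, also $\theta(x)$. Dilating by a non-zero element of $S$ completes the proof.
\end{proof}

\end{document}
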